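\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\inv}{inv}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Kt}{\tilde{K}}
\newcommand{\Kcm}{K_{\mathrm{cm}}}

\begin{document}
\title{Gras' Capitulation Conjecture for Number Fields of Arbitrary Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

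\begin{abstract}
Gras conjectured that the $p$-class group of a real number field $K$ capitulates in $K(\mu_\ell)$ for infinitely many primes $\ell$, and that the $p$-class numbers of the layers of $K(\mu_\ell)/K$ stabilize for infinitely many $\ell$. We determine exactly which number fields, of any signature, have this stability property, assuming that $p$ is odd and that the Galois closure of $K$ has degree prime to $p$ and does not contain $\mu_p$. There are two obstructions. One comes from the CM subfields of $K$. The other comes from the intersection of the Galois closure with $\Q(\mu_p)$, and it can occur for fields with a real place. For every number field we also find the exact capitulation kernel in $K(\mu_\ell)$, away from an explicit finite set of primes $p$, for a positive proportion of primes $\ell$.
\end{abstract}

\textbf{Key words.} capitulation, class groups, cyclotomic extension, Massey product

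\section{Introduction}
\subsection{Gras' Conjecture}
An ideal class of a number field $K$ \emph{capitulates} in an extension if it becomes trivial there. Every class capitulates in the Hilbert class field, but it is more delicate to decide when roots of unity are enough. Following work of Gras \cite{Gra97}, Kurihara \cite{Kur} proved that every ideal of a totally real field $K$ becomes principal in some $K(\mu_m)$. Bosca \cite{Bos} extended this to composita with abelian extensions of a subfield, provided that some infinite place of the subfield splits completely in $K$. Jaulent \cite{Jau} treated tame ray classes under the same hypothesis. Over $\Q$ the hypothesis says that $K$ is totally real. These proofs treat one class at a time, and each class costs new ramified primes.

On the basis of extensive computations, Gras proposed that one prime suffices for the whole $p$-class group $A(K)$. For a prime $\ell\equiv 1 \bmod p^n$, let $F_{\ell,n}\subset\Q(\mu_\ell)$ be the subfield of degree $p^n$, and put $K_{\ell,n}=KF_{\ell,n}$. The first and last assertions of his conjecture are as follows.

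\begin{conjecture}[{Gras, \cite[Conjecture 1.4]{Gra22}}]\label{conj:gras}
Let $K$ be a real number field and $p$ a prime.
\begin{enumerate}
\item (Capitulation) There are infinitely many primes $\ell$ such that $A(K)$ capitulates in $K(\mu_\ell)$.
\item (Stability) For large $N$, there are infinitely many primes $\ell\equiv 1\bmod 2p^N$ such that $|A(K_{\ell,n+1})|=|A(K_{\ell,n})|$ for some $n<N$.
\end{enumerate}
\end{conjecture}

\noindent Once two consecutive orders agree, they remain constant in the higher layers \cite{Fuk}, \cite[Theorem 1.2]{Gra22}. Stability is thus a tame analogue of Greenberg's conjecture \cite{Gre} on the cyclotomic $\Z_p$-extension of a totally real field.

\subsection{Fields with Complex Places}
The main setting of Conjecture \ref{conj:gras} is that of totally real fields. Gras also reports frequent capitulation for base fields which are merely not totally imaginary \cite[Section 1.2]{Gra22}, although the theorems quoted above do not cover them. This raises the following problem.

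\begin{question}\label{que}
For which number fields $K$, of arbitrary signature, do the assertions of Conjecture \ref{conj:gras} hold?
\end{question}

Let $\Kt\subset \C$ be the Galois closure of $K$, let $\Gamma=\Gal(\Kt/\Q)$, and let $\iota\in\Gamma$ be complex conjugation. The next example, a consequence of Theorem \ref{thm:stable}, shows that a real place is not enough.

\begin{example}\label{exa}
Let $\Kt$ be a $(\Z/3\Z)^2$-extension of $\Q(\sqrt{-23})$ inside its ring class field of conductor $55$. Let $K=\Kt\cap\R$, a field of degree $9$. Both assertions of Conjecture \ref{conj:gras} hold for $K$ at every prime $p\ge5$ other than $23$. At $p=23$ we have
$$|A(K_{\ell,n+1})|>|A(K_{\ell,n})|$$
for every $n\ge 0$ and every prime $\ell\equiv 1\bmod 23^{n+1}$.
\end{example}

\noindent The exception is caused by the inclusion $\Q(\sqrt{-23})\subset\Q(\mu_{23})$. It forces $\ell$ to split completely in one of the cubic subfields of $K$, and that subfield has too few units to stop its genus group from growing.

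Let $\Kcm$ be the largest subfield of $K$ which is totally real or CM. Let $A(\Kcm)^-$ be the subgroup of $A(\Kcm)$ on which $\iota$ acts by $-1$. For odd $p$ it is zero if $K$ has no CM subfield, and in particular if $K$ has a real place.

\begin{theorem}\label{thm:stable}
Let $K$ be any number field. Let $p\nmid 2|\Gamma|$ be a prime with $\mu_p\not\subset\Kt$. The following are equivalent.
\begin{enumerate}
\item[(i)] There are $n\ge0$ and a prime $\ell\equiv1\bmod p^{n+1}$, unramified in $K$, with $|A(K_{\ell,n+1})|=|A(K_{\ell,n})|$.
\item[(ii)] There is a constant $B$ such that, for every $N$, a positive proportion of the primes $\ell\equiv1\bmod p^N$ satisfy $|A(K_{\ell,N})|\le B$.
\item[(iii)] We have $A(\Kcm)^-=0$, and there is $g\in\Gal(\Kt/\Kt\cap\Q(\mu_p))$ such that
$$\dim\rho^{g}\le\dim\rho^{\iota}$$
for every irreducible constituent $\rho$ of the complex permutation representation of $\Gamma$ on the embeddings of $K$.
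\end{enumerate}
If they hold and $N$ is large, then $A(K)$ capitulates in $K_{\ell,N}$ for every prime $\ell\nmid\Disc(K)$ as in (ii).
\end{theorem}

\noindent If $p$ is unramified in $K$, one can take $g=\iota$, and only the first condition in (iii) remains. For generic fields neither obstruction occurs.

\begin{corollary}\label{cor:Sn}
Let $K$ have degree $n\ge3$, any signature, and $\Gamma=S_n$. Then both assertions of Conjecture \ref{conj:gras} hold for every $p>n$.
\end{corollary}

\subsection{The Capitulation Kernel}
When $A(\Kcm)^-\ne0$, some classes survive, and we can say which ones.

\begin{theorem}\label{thm:kernel}
Let $K$ be any number field. A positive proportion of primes $\ell$ have the following property. An ideal class $a$ of $K$ of order prime to $2|\Gamma|\Disc(K)$ capitulates in $K(\mu_\ell)$ if and only if $N_{K/\Kcm}(a)$ is fixed by $\iota$.
\end{theorem}

We add three comments. First, neither theorem restricts the rank or the exponent of the class group. Second, the ``only if'' part of Theorem \ref{thm:kernel} holds for all but finitely many $\ell$, so the kernel obtained is as large as possible. Third, we answer Question \ref{que} only under the stated hypotheses on $p$. In particular, we do not prove Conjecture \ref{conj:gras} at primes dividing $2|\Gamma|$, and we do not decide capitulation when the second condition in (iii) fails.

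The arguments of \cite{Bos,Jau} use completely split primes and bound the group of classes of ambiguous ideals. For fields with complex places, split primes make the genus group grow. We instead use primes whose Frobenius has no more invariants than complex conjugation; primes with Frobenius $\iota$ are familiar from Kolyvagin's work, see \cite{Gro}. We then bound the whole class group, by prescribing its relations to first order in a triangular shape. The first-order terms are triple Massey products. Their link with class groups, and their description by Frobenius elements, go back to R\'edei's symbol, see \cite{Ste}. Sharifi \cite{Sha} developed this link for the augmentation filtration in Kummer extensions. We prove directly the formula that we need.

In Section \ref{sec:comp} we decompose the class groups under $\Gamma$ and derive the two obstructions. Section \ref{sec:alg} contains an algebraic finiteness criterion. In Section \ref{sec:rel} we obtain relations in the class group from the reciprocity law. In Section \ref{sec:primes} we choose the primes $\ell$ and prove the results stated above.

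\section*{Notation}
For a number field $M$, we write $A(M)$ for the Sylow $p$-subgroup of its class group, $E_M$ for its unit group, and $G_M$ for its absolute Galois group. From now on $p\nmid 2|\Gamma|$ and $\mu_p\not\subset\Kt$, and $\ell$ is a prime not dividing $p\Disc(K)$. We put $H=\Gal(\Kt/K)$ and $L_n=\Kt F_{\ell,n}$. Then $\Gal(L_n/\Q)=\Gamma\times\langle\gamma\rangle$ with $\gamma$ of order $p^n$. The generators $\gamma$ are chosen compatibly, and $T=\gamma-1$.

For a prime $v$, we write $I_v\subset D_v\subset G_\Q$ for an inertia group and its decomposition group. Let $S$ be the set of primes dividing $p\Disc(K)$, and let $G_S$ be the Galois group of the maximal extension of $\Q$ unramified outside $S\cup\{\infty\}$. All cochains are continuous, and $df(\sigma,\tau)=\sigma f(\tau)-f(\sigma\tau)+f(\sigma)$ for a $1$-cochain $f$. A set of primes has \emph{positive proportion} if it contains a set of positive density.

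\section{Isotypic Components}\label{sec:comp}
\subsection{Decomposition of the Class Group}
Since $p\nmid|\Gamma|$, we have $\Z_p[\Gamma]=\prod_W\End_O(W)$. Here $W$ runs over the irreducible $\Z_p[\Gamma]$-lattices, and $O=\End_\Gamma(W)$ is the ring of integers of an unramified extension of $\Q_p$, depending on $W$. The reductions $V=W/pW$ are simple and pairwise non-isomorphic, and $\End_\Gamma(V)$ is the field $k=O/pO$. The functor $Y\mapsto Y_W:=\Hom_\Gamma(W,Y)$ is exact on $\Z_p[\Gamma]$-modules, and $Y=\bigoplus_W W\otimes_O Y_W$. For $g\in \Gamma$ put
$$d_W(g)=\dim_k V^g,\qquad s_W=d_W(\iota).$$
If $\rho$ is the complex representation obtained from $W$ through an embedding $O\to\C$, then $d_W(g)=\dim\rho^g$. Moreover $\rho$ occurs in the permutation representation of Theorem \ref{thm:stable} exactly when $W^H\ne0$.

Define
$$C_W=A(\Kt)_W,\qquad X_{W,n}=A(L_n)_W.$$
The second group is a finite module over $\Lambda=O[[T]]$, whose maximal ideal is $\m=(p,T)$. As $p\nmid |H|$, extension of ideals gives
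\begin{equation}\label{eqn:decomp}
A(K_{\ell,n})=A(L_n)^H=\bigoplus_W W^H\otimes_O X_{W,n}.
\end{equation}
The norm maps $X_{W,n+1}\to X_{W,n}$ are surjective, because the tower is totally ramified above $\ell$. For trivial $W$ we have $X_{W,n}=A(F_{\ell,n})=0$, since $F_{\ell,n}$ is a Galois $p$-extension of $\Q$ with at most one ramified prime \cite[Theorem 10.4]{Was}. We therefore take $W$ nontrivial below.

The field $F_{\ell,n}$ is real, so the unit theorem gives $(E_{L_n}\otimes\Q)\oplus\Q\simeq\Q[\Gamma/\langle\iota\rangle]^{p^n}$ as $\Gamma$-modules. Also $\mu_p\not\subset L_n$, since $L_n/\Kt$ is a $p$-extension. Hence
\begin{equation}\label{eqn:units}
(E_{L_n}\otimes\Z_p)_W\ \text{ is a free $O$-module of rank } p^ns_W.
\end{equation}

Let $\Delta\trianglelefteq\Gamma$ be generated by the products of two conjugates of $\iota$, so that $\Kcm=\Kt^{H\Delta}$. We have $s_W=0$ exactly when $\iota$ acts on $W$ by $-1$, and then $\Delta$ acts trivially. The projector onto the components with $s_W=0$ is therefore
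$$\varepsilon=\frac{1-\iota}{2}\cdot\frac1{|\Delta|}\sum_{\delta\in\Delta}\delta.$$
Identifying $A(K)$ and $A(\Kcm)$ with their images in $A(\Kt)$, we get
\begin{equation}\label{eqn:cm}
\varepsilon a=\frac{(1-\iota)N_{K/\Kcm}(a)}{2[K:\Kcm]}\quad\text{for } a\in A(K),\qquad \varepsilon A(K)=A(\Kcm)^-.
\end{equation}

\subsection{The Two Obstructions}
The next two lemmas are equivariant forms of classical facts.

\begin{lemma}\label{lem:odd}
If $s_W=0$, then extension of ideals $X_{W,m}\to X_{W,n}$ is injective for $m\le n$.
\end{lemma}
\begin{proof}
The kernel of $A(L_m)\to A(L_n)$ embeds $\Gamma$-equivariantly in $H^1(\Gal(L_n/L_m),E_{L_n}\otimes\Z_p)$. The $W$-component of this group vanishes by (\ref{eqn:units}).
\end{proof}

\begin{lemma}\label{lem:genus}
Let $\ell\equiv1\bmod p^n$ have Frobenius $g\in\Gamma$, and put $U_n=((\mathcal O_{\Kt}/\ell)^\times\otimes\Z/p^n)_W$. Then $U_n\simeq(O/p^n)^{d_W(g)}$, and there is an exact sequence
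$$(E_{\Kt}\otimes\Z_p)_W\to U_n\to X_{W,n}/TX_{W,n}\to C_W\to0,$$
in which the map to $C_W$ is induced by the norm.
\end{lemma}
\begin{proof}
The module $(\mathcal O_{\Kt}/\ell)^\times\otimes\Z/p^n$ is induced from a cyclic $\langle g\rangle$-module of order $p^n$. On it $g$ acts by the $\ell$-th power, that is, trivially. This gives the first claim.

Since $L_n/\Kt$ is cyclic, $A(L_n)/TA(L_n)=\Gal(M/L_n)$, where $M$ is the largest abelian $p$-extension of $\Kt$ which is unramified over $L_n$. By Abhyankar's lemma, $M$ is the largest abelian $p$-extension of $\Kt$ unramified outside $\ell$ whose ramification indices divide $p^n$. Class field theory gives an exact sequence
$$E_{\Kt}\otimes\Z_p\to(\mathcal O_{\Kt}/\ell)^\times\otimes\Z/p^n\to\Gal(M/\Kt)\to A(\Kt)\to0.$$
The groups $\Gal(M/\Kt)$ and $\Gal(M/L_n)$ have the same $W$-component, since $\Gamma$ acts trivially on $\langle\gamma\rangle$.
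\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}, (ii)$\Rightarrow$(i)$\Rightarrow$(iii)]
The orders $|A(K_{\ell,n})|$ are non-decreasing powers of $p$. Thus (ii) with $p^N>B$ gives (i).

Assume (i), and let $g$ be a Frobenius of $\ell$. It fixes $\Kt\cap\Q(\mu_p)$. Let $W$ be nontrivial with $W^H\ne0$. By (\ref{eqn:decomp}), the norm $X_{W,n+1}\to X_{W,n}$ is an isomorphism. Let $Y$ be the cokernel of $(E_{\Kt}\otimes\Z_p)_W\to U_{n+1}$. The corresponding cokernel at level $n$ is $Y/p^nY$, so Lemma \ref{lem:genus} gives $p^nY=0$. But $Y$ is a quotient of $(O/p^{n+1})^{d_W(g)}$ by $s_W$ relations. This forces $d_W(g)\le s_W$. For the trivial representation the inequality is automatic.

If moreover $s_W=0$, then extension $X_{W,n}\to X_{W,n+1}$ followed by the norm is injective by Lemma \ref{lem:odd}. This composite is multiplication by $p$. Hence $X_{W,n}=0$, and so $C_W=0$. By (\ref{eqn:cm}) we get $A(\Kcm)^-=0$.
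\end{proof}

\section{A Finiteness Criterion}\label{sec:alg}
We will control the relations in $X=X_{W,N}$ only modulo $T\m X$. The following lemma shows that this is enough, whatever the remaining terms are.

\begin{lemma}\label{lem:finite}
Fix $O$ and integers $1\le e_1\le\dots\le e_r$. There is a constant $B_0$ with the following property. Let $X$ be a $\Lambda$-module generated by $x_1,\dots,x_r$, and suppose that for $1\le j\le r$
\begin{align}
p^{e_j}x_j&\in TX,\label{eqn:a}\\
Tx_j&\in\sum_{i>j}O\,p^{e_i}x_i+T\m X.\label{eqn:b}
\end{align}
Then $X$ has length at most $B_0$.
\end{lemma}
\begin{proof}
We first show that $X$ is finite. If not, its support contains a prime $\mathfrak p$ of height one. By (\ref{eqn:a}) the quotient $X/TX$ is finite, so $T\notin\mathfrak p$. The normalization $R$ of $\Lambda/\mathfrak p$ is a discrete valuation ring, and $\m$ maps into its maximal ideal $\m_R$. There is a nonzero $\Lambda$-linear map from $X$ to the fraction field of $R$. After scaling it, the images $c_i$ of the $x_i$ lie in $R$, and some $c_i$ is a unit.

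Let $j$ be the largest index for which $c_j$ is a unit. By (\ref{eqn:a}) we have $p^{e_j}\in TR$. For $i>j$ we have $e_i\ge e_j$ and $c_i\in\m_R$, so $p^{e_i}c_i\in T\m_R$. Now (\ref{eqn:b}) gives $Tc_j\in T\m_R$. This is impossible, since $T\ne0$ in $R$.

For the uniform bound, write (\ref{eqn:a}) and (\ref{eqn:b}) as $2r$ explicit relations among the $x_i$. Their coefficients form a point $t$ of a compact space, namely a finite product of copies of $\Lambda$, $O$ and $\m$. The module $X$ is a quotient of the module $X_t$ presented by these relations, and every $X_t$ is finite by the above. Given $t$, choose $a$ with $\m^aX_t=0$. If $t'\equiv t\bmod\m^{a+1}$, then $X_{t'}/\m^{a+1}X_{t'}\simeq X_t$. Thus $\m^aX_{t'}=\m^{a+1}X_{t'}$, and Nakayama's lemma gives $X_{t'}\simeq X_t$. So the length of $X_t$ is locally constant, hence bounded.
\end{proof}

\section{Relations from Reciprocity}\label{sec:rel}
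In this section we fix a nontrivial $W$. We write $s=s_W$ and
$$C_W=\bigoplus_{i=1}^r(O/p^{e_i})\,\bar x_i,\qquad 1\le e_1\le\dots\le e_r.$$
We use the following standard facts, valid since $p$ is odd and $p\in S$, see \cite[Chapter VIII, \S3]{NSW}. The group $H^3(G_S,\mu_p)$ is zero. The map $H^2(G_S,\mu_p)\to\bigoplus_{v\in S}H^2(D_v,\mu_p)$ is injective. The local invariants of a class in $H^2(G_\Q,\mu_p)$ have sum zero. We view these invariants in $\F_p$. For an $\F_p$-vector space $Y$ with trivial action, we extend them linearly to maps $\inv_v:H^2(D_v,\mu_p\otimes Y)\to Y$.

\subsection{Cochains Independent of $\ell$}\label{ssec:cochains}
We call a $1$-cocycle \emph{unramified at $v$} if it vanishes on $I_v\cap G_{\Kt}$. The Artin map $G_{\Kt}\to W\otimes_OC_W$ is $\Gamma$-equivariant. As $p\nmid|\Gamma|$, it extends to a cocycle
$$\sum_i u_i\otimes\bar x_i,\qquad u_i:G_S\to W/p^{e_i}W,$$
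which is unramified at every prime. The reductions $\bar u_i:G_S\to V$ have $k$-linearly independent classes, since together they map $G_{\Kt}$ onto $V^r$.

Put $k(1)=k\otimes\mu_p$ and $V^*=\Hom_k(V,k(1))\simeq\Hom_{\F_p}(V,\mu_p)$, with pairing $\langle\ ,\ \rangle:V\times V^*\to k(1)$. Kummer theory gives $H^1(G_\Q,V^*)=(\Kt^\times/\Kt^{\times p})_W$. The elements of $\Kt^\times/\Kt^{\times p}$ whose valuations are all divisible by $p$ form an extension of $A(\Kt)[p]$ by $E_{\Kt}/E_{\Kt}^p$. Their $W$-component is therefore a subspace $\Sigma\subset H^1(G_S,V^*)$ with
\begin{equation}\label{eqn:dim}
\dim_k\Sigma=r+s,
\end{equation}
in which the classes of units form a subspace of dimension $s$. Fix a $k$-vector space $Z$ of cocycles mapping isomorphically onto $\Sigma$.

If $\xi\in Z$ and $\beta:D_v\to V$ is an unramified cocycle, then
\begin{equation}\label{eqn:orth}
\inv_v(\beta\cup\xi)=0.
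\end{equation}
Indeed, this can be checked over a completion of $\Kt$, whose degree is prime to $p$. There it says that units are norms from unramified extensions.

By (\ref{eqn:orth}), the class of $\bar u_i\cup\xi$ is locally trivial, hence trivial. So for each $\xi\in Z$ we can choose cochains
\begin{equation}\label{eqn:m}
m_{i,\xi}:G_S\to k(1),\qquad dm_{i,\xi}=\bar u_i\cup\xi.
\end{equation}

Next lift $u_i$ to a cochain $\tilde u_i:G_S\to W$, and write $d\tilde u_i=p^{e_i}z_i$ with $z_i$ a $2$-cocycle. For $v\in S$, the group $D_v/(I_v\cap G_{\Kt})$ has cohomological $p$-dimension one. Hence $u_i|_{D_v}$ lifts to an unramified cocycle $u_{i,v}:D_v\to W$. Write
\begin{equation}\label{eqn:local}
\tilde u_i|_{D_v}=u_{i,v}+p^{e_i}b_{i,v},\qquad\text{so that}\quad db_{i,v}=z_i|_{D_v}.
\end{equation}
We use bars for reductions modulo $p$. For $\xi\in Z$, choose a $2$-cochain $n_{i,\xi}$ on $G_S$ with $dn_{i,\xi}=\bar z_i\cup\xi$, and define
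$$\kappa_i(\xi)=\sum_{v\in S}\inv_v\big(n_{i,\xi}-\bar b_{i,v}\cup\xi\big)\in k.$$
This is the usual construction of a pairing of Cassels--Tate type. By reciprocity, $\kappa_i(\xi)$ does not depend on the choice of $n_{i,\xi}$. It follows that $\kappa_i:Z\to k$ is $k$-linear. We will not need its values.

\subsection{The Relations}
Let $\ell\equiv1\bmod p^N$ with $N\ge1$. Let $\phi\in D_\ell$ be a Frobenius element with image $g\in\Gamma$, and put $X=X_{W,N}$. We assume:
\begin{enumerate}
\item[(H1)] every $v\in S$ is a $p$-th power modulo $\ell$;
\item[(H2)] the values $\eta(\phi)$, for $\eta\in Z$ representing unit classes, span $V^*/(\phi-1)V^*$.
\end{enumerate}
Under local Kummer theory, $U_N/pU_N$ is the unramified part of $H^1(D_\ell,V^*)$. Evaluation at $\phi$ identifies it with $V^*/(\phi-1)V^*$, a space of dimension $d_W(g)$. So (H2) and Nakayama's lemma show that the units map onto $U_N$. By Lemma \ref{lem:genus}, the norm induces $X/TX\simeq C_W$.

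Choose lifts $x_i\in X$ of the $\bar x_i$. They generate $X$ over $\Lambda$ and satisfy (\ref{eqn:a}). Let $y_i$ and $t_i$ be the images of $p^{e_i}x_i$ and $Tx_i$ in the $k$-vector space
$$Q=TX/T\m X.$$

\begin{lemma}\label{lem:relation}
Assume (H1) and (H2).
\begin{enumerate}
\item There is a $k$-linear isomorphism $\theta:k(1)\to k$ such that, for every $\xi\in Z$ with $\xi(\phi)=0$,
$$\sum_i\theta\big(m_{i,\xi}(\phi)\big)\,t_i=\sum_i\kappa_i(\xi)\,y_i.$$
\item If $\bar u_i(\phi)=0$ for $i<r$, and $\bar u_r(\phi)$ is a nonzero element of $V^g$, then $t_r=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define $\chi:G_\Q\to\Z/p^N$ by $\sigma|_{F_{\ell,N}}=\gamma^{\chi(\sigma)}$. All cohomology groups of $\Gamma$ with coefficients in a $W$-isotypic module vanish, including $H^0$. The same then holds for $\Gamma\times\langle\gamma\rangle$. Hence the Artin map $G_{L_N}\to W\otimes_OX$ extends to a cocycle $f:G_\Q\to W\otimes_OX$. Explicitly,
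\begin{equation}\label{eqn:cocycle}
f(\sigma\tau)=f(\sigma)+\gamma^{\chi(\sigma)}\sigma f(\tau),
\end{equation}
where $\sigma$ acts on the factor $W$ and $\gamma$ on the factor $X$. Below, $d$ refers to the action on $W$ alone.

The reduction of $f$ modulo $T$ agrees with $\sum u_i\otimes\bar x_i$ on $G_{L_N}$, so the two cocycles differ by a coboundary. Changing $f$ by a coboundary, we may assume that they are equal. Then
\begin{equation}\label{eqn:f}
f=\sum_i\tilde u_i\otimes x_i+b,
\end{equation}
where the cochain $b$ takes values in $W\otimes_O TX$ and factors through $G_{S\cup\{\ell\}}$.

(1) Let $\bar b$ be the image of $b$ in $V\otimes_kQ$, and let $\bar\chi=\chi\bmod p$. Substitute (\ref{eqn:f}) into (\ref{eqn:cocycle}), and use $\gamma^a\equiv1+aT\bmod T^2$. This gives
\begin{equation}\label{eqn:db}
d\bar b+\sum_i\bar z_i\otimes y_i+\sum_i(\bar\chi\cup\bar u_i)\otimes t_i=0.
\end{equation}
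We have $d(\bar\chi\cup m_{i,\xi})=-\bar\chi\cup\bar u_i\cup\xi$. Hence
$$\omega=\bar b\cup\xi+\sum_in_{i,\xi}\otimes y_i-\sum_i(\bar\chi\cup m_{i,\xi})\otimes t_i$$
is a $2$-cocycle on $G_{S\cup\{\ell\}}$ with values in $\mu_p\otimes Q$. Its invariants vanish outside $S\cup\{\ell\}$, and we compute the others.

Let $v\in S$. By (H1), $\bar\chi$ vanishes on $D_v$. By (\ref{eqn:local}) and (\ref{eqn:db}), the cochain $\beta_v=\bar b+\sum_i\bar b_{i,v}\otimes y_i$ is then a cocycle on $D_v$. It is the image in $V\otimes_kQ$ of $f-\sum_iu_{i,v}\otimes x_i$. Both $f$ and the $u_{i,v}$ vanish on $I_v\cap G_{\Kt}=I_v\cap G_{L_N}$, so $\beta_v$ is unramified. By (\ref{eqn:orth}),
$$\inv_v(\omega)=\sum_i\inv_v\big(n_{i,\xi}-\bar b_{i,v}\cup\xi\big)\,y_i.$$
The primes in $S$ thus contribute $\sum_i\kappa_i(\xi)y_i$.

On $D_\ell$, the cochains $\xi$, $m_{i,\xi}$ and $n_{i,\xi}$ factor through $D_\ell/I_\ell\simeq\hat\Z$. Since $\xi(\phi)=0$, the cocycle $\xi$ vanishes on $D_\ell$. So $n_{i,\xi}$ restricts to a $2$-cocycle of $\hat\Z$, which has trivial class. Likewise $m_{i,\xi}$ restricts to an unramified homomorphism $D_\ell\to k(1)$. The character $\bar\chi$ is ramified at $\ell$, so it pairs nontrivially with the unramified line in $H^1(D_\ell,\mu_p)$. Therefore $\inv_\ell(\bar\chi\cup m_{i,\xi})=\theta(m_{i,\xi}(\phi))$ for an isomorphism $\theta$ depending only on $\bar\chi$. The sum of all the invariants of $\omega$ is zero, which is the claimed relation.

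(2) Choose $\sigma\in I_\ell$ with $\chi(\sigma)=1$. Multiplying $\phi$ by an element of $I_\ell$, we may assume $\chi(\phi)=0$. The commutator of $\sigma$ and $\phi$ lies in $I_\ell\cap G_{L_N}$, where $f$ vanishes. So $f(\sigma\phi)=f(\phi\sigma)$, which reads $Tf(\phi)=(g-1)f(\sigma)$.

Let $\pi:W\to W^g$ be the averaging projector. Then $T\pi f(\phi)=0$. By (\ref{eqn:f}) we have $\pi f(\phi)\equiv w\otimes x_r$ modulo $W\otimes_O\m X$, where $w\in W^g$ lifts $\bar u_r(\phi)$. Apply an $O$-linear form on $W$ which sends $w$ to $1$. We obtain $x\in x_r+\m X$ with $Tx=0$, and so $Tx_r\in T\m X$.
\end{proof}

\section{Choice of the Prime $\ell$}\label{sec:primes}
\subsection{Independence}
We now allow finitely many primes $p$, each satisfying $p\nmid2|\Gamma|$ and $\mu_p\not\subset\Kt$, and for each $p$ a set of nontrivial lattices $W$. For each pair $(p,W)$, take the cocycles $\bar u_i$ and a linearly independent subset $\Xi\subset Z$. For each $p$, take also Kummer cocycles $\lambda_v:G_S\to\mu_p$ of the primes $v\in S$. Put $\Omega=\Kt\Q^{ab}$.

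\begin{lemma}\label{lem:indep}
Every coset of $G_\Omega$ in $G_\Q$ contains an element $\phi$ at which all the cochains $\bar u_i$, $\xi$, $m_{i,\xi}$ (for $\xi\in\Xi$) and $\lambda_v$ take arbitrarily prescribed values.
\end{lemma}
\begin{proof}
The $G_\Q$-modules $V$, $V^*$ and $\mu_p$ that occur are simple, nontrivial and pairwise non-isomorphic. Indeed, $G_{\Kt}$ acts trivially on each $V$ and nontrivially on $\mu_p$ and on each $V^*$, while $V^*\simeq\mu_p$ would force $W$ to be trivial. Let $M$ be one of these modules, of characteristic $p$. The group $\Gal(\Omega/\Q)\subset\Gamma\times\hat\Z^\times$ is the product of a pro-$p$ group, which acts trivially on $M$, and a group of order prime to $p$, which then has no invariants in $M$. So $H^1(\Gal(\Omega/\Q),M)=0$, and $H^1(G_\Q,M)$ injects into $\Hom(G_\Omega,M)$.

The cocycles $\bar u_i,\xi,\lambda_v$ together define a $G_\Q$-equivariant homomorphism from $G_\Omega$ to a direct sum of such simple modules. If it were not surjective, a nonzero equivariant map from this sum to some $M$ would kill its image. This would give a linear relation over $\End_{G_\Q}(M)$ among the classes of our cocycles with values in $M$. But those classes are independent. So the homomorphism is surjective. Each of these cocycles $c$ satisfies $c(h\phi)=c(h)+c(\phi)$ for $h\in G_\Omega$, so we can find $\phi$ in the given coset at which they all have the prescribed values.

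It remains to adjust the $m_{i,\xi}$. Let $h,h'\in G_\Omega$. Replacing $\phi$ by $hh'h^{-1}h'^{-1}\phi$ does not change the values of the cocycles. By (\ref{eqn:m}), it changes $m_{i,\xi}(\phi)$ by
$$\langle\bar u_i(h'),\xi(h)\rangle-\langle\bar u_i(h),\xi(h')\rangle.$$
By surjectivity, we can choose $h$ so that one given $\bar u_i$ has any value we like and all the other cocycles vanish. We can choose $h'$ in the same way for one given $\xi$. This changes that one value $m_{i,\xi}(\phi)$ by any element of $k(1)$ and leaves all the others fixed.
\end{proof}

\subsection{Bounding the Class Groups}
\begin{theorem}\label{thm:bound}
Let $P$ be a finite set of primes $p$ with $p\nmid2|\Gamma|$ and $\mu_p\not\subset\Kt$. Let $g\in\Gamma$ be the image of an element of $G_\Q$ which fixes $\mu_{p^\infty}$ for all $p\in P$. For $p\in P$, let $\mathcal W_p$ be the set of nontrivial $W$ such that
$$d_W(g)\le s_W,\qquad\text{and}\qquad s_W\ge1\ \text{ or }\ C_W=0.$$
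Then there is a constant $B_0$ with the following property. For every $N\ge1$, a positive proportion of primes $\ell$ satisfy $\ell\equiv1\bmod p^N$ and $\operatorname{length}(X_{W,N})\le B_0$ for all $p\in P$ and $W\in\mathcal W_p$.
\end{theorem}
\begin{proof}
For each pair $(p,W)$ we use the notation of Section \ref{sec:rel} and put $d=d_W(g)$. Since $d\le s$, we can choose independent $\eta_1,\dots,\eta_d\in Z$ representing unit classes. Put $r'=r$ if $d=0$, and $r'=\max(r-1,0)$ if $d\ge1$.

We claim that there are $\xi_1,\dots,\xi_{r'}\in Z$ such that $\Xi=\{\eta_1,\dots,\eta_d,\xi_1,\dots,\xi_{r'}\}$ is linearly independent and
\begin{equation}\label{eqn:triangular}
\kappa_i(\xi_j)=0\qquad\text{for } i\le j.
\end{equation}
This is empty if $r=0$, so let $r\ge1$. Then $s\ge1$, and $r+s>d+r'$ in both cases. Choose the $\xi_j$ for $j=r',\dots,1$ in turn. By (\ref{eqn:dim}), the common kernel of $\kappa_1,\dots,\kappa_j$ has dimension at least $r+s-j$. The vectors already chosen span a space of the smaller dimension $d+r'-j$. So $\xi_j$ exists, which proves the claim.

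By Lemma \ref{lem:indep}, there is $\phi\in G_\Q$ which maps to $g$, fixes $\mu_{p^\infty}$ for all $p\in P$, and satisfies the following for every pair $(p,W)$:
\begin{enumerate}
\item $\lambda_v(\phi)=0$ for all $v\in S$;
\item $\eta_1(\phi),\dots,\eta_d(\phi)$ span $V^*/(\phi-1)V^*$, a space which depends only on $g$;
\item $\xi_j(\phi)=0$ for all $j$, and $m_{i,\xi_j}(\phi)\ne0$ exactly when $i=j$;
\item if $d,r\ge1$, then $\bar u_i(\phi)=0$ for $i<r$, and $\bar u_r(\phi)$ is a nonzero element of $V^g$.
\end{enumerate}
Fix $N$. Take a finite Galois extension of $\Q$ which contains $\Kt$ and all the $\mu_{p^N}$, and through whose Galois group all these cochains factor. By Chebotarev's theorem, a positive proportion of primes $\ell$ have a Frobenius element which agrees with $\phi$ on this extension.

For such $\ell$ we have $\ell\equiv 1\bmod p^N$, and conditions 1 and 2 give (H1) and (H2). By Lemma \ref{lem:relation}(1), condition 3 and (\ref{eqn:triangular}),
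$$t_j\in\sum_{i>j}k\,y_i\qquad\text{for } j\le r'.$$
If $r'<r$, then condition 4 and Lemma \ref{lem:relation}(2) give $t_r=0$. So $X_{W,N}$ satisfies (\ref{eqn:a}) and (\ref{eqn:b}) for all $j\le r$. Lemma \ref{lem:finite} bounds its length in terms of $O$ and $C_W$ alone.
\end{proof}

To pass from boundedness to capitulation we use the algebraic norm, as in \cite{Gra22}.

\begin{lemma}\label{lem:cap}
If $\operatorname{length}(X_{W,N})\le N$, then extension of ideals $C_W\to X_{W,N}$ is zero.
\end{lemma}
\begin{proof}
The norm $X_{W,N}\to C_W$ is surjective, so the image of $C_W$ is $\nu X_{W,N}$, where $\nu=\sum_{a<p^N}\gamma^a$. In terms of cyclotomic polynomials, $\nu=\prod_{i=1}^N\Phi_{p^i}(1+T)\in\m^N$, and $\m^N$ kills $X_{W,N}$.
\end{proof}

\subsection{Proofs of the Main Results}
\begin{proof}[Proof of Theorem \ref{thm:stable}, (iii)$\Rightarrow$(ii) and capitulation]
As $p\nmid|\Gamma|$, we have $\Kt\cap\Q(\mu_{p^\infty})=\Kt\cap\Q(\mu_p)$. So Theorem \ref{thm:bound} applies to $P=\{p\}$ and the element $g$ of (iii). By (iii) and (\ref{eqn:cm}), the set $\mathcal W_p$ contains every nontrivial $W$ with $W^H\ne0$. Now (\ref{eqn:decomp}) gives (ii). If $|A(K_{\ell,N})|\le B\le p^N$, then each $X_{W,N}$ with $W^H\neq 0$ has length at most $N$. By Lemma \ref{lem:cap}, $A(K)$ capitulates in $K_{\ell,N}$.
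\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Let $P$ be the set of primes which divide the class number of $K$ and do not divide $2|\Gamma|\Disc(K)$. They are unramified in $\Kt$, so $\Kt$ is linearly disjoint from $\Q(\mu_{p^\infty}:p\in P)$. We may therefore apply Theorem \ref{thm:bound} with $g=\iota$ and some $N\ge B_0$. Each $\mathcal W_p$ then contains all nontrivial $W$ with $s_W\ge1$.

Let $\ell$ be one of the resulting primes, and let $p\in P$. By Lemma \ref{lem:cap} and (\ref{eqn:decomp}), the group $(1-\varepsilon)A(K)$ capitulates in $K(\mu_\ell)$. Let $p^n$ be the exact power of $p$ dividing $\ell-1$. By Lemma \ref{lem:odd}, $\varepsilon A(K)$ injects into $A(K_{\ell,n})$. This group injects into $A(K(\mu_\ell))$, since the relative degree is prime to $p$. So $a\in A(K)$ capitulates exactly when $\varepsilon a=0$. By (\ref{eqn:cm}), this means that $\iota$ fixes $N_{K/\Kcm}(a)$.
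\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Sn}]
The field $K$ has no subfield other than $\Q$ and $K$, and $n\ge3$, so it has no CM subfield. The largest abelian subfield of $\Kt$ is the quadratic field fixed by $A_n$. Hence $\mu_p\not\subset\Kt$ for $p\ge5$, and every $g\in A_n$ fixes $\Kt\cap\Q(\mu_p)$. The only nontrivial constituent $\rho$ is the standard representation, and $\dim\rho^g+1$ is the number of cycles of $g$. If $n$ is odd, take $g$ to be an $n$-cycle. If $n$ is even, take $g$ of cycle type $(n-1,1)$, and note that $\iota$ has at least $n/2\ge2$ cycles. In both cases condition (iii) of Theorem \ref{thm:stable} holds.
\end{proof}

\begin{proof}[Proof of Example \ref{exa}]
The primes $5$ and $11$ are inert in $\Q(\sqrt{-23})$, so the ring class group of conductor $55$ contains $\Z/6\times\Z/12$. Thus $\Kt$ exists, and $\Gamma=(\Z/3)^2\rtimes\langle\iota\rangle$ with $\iota$ acting by inversion. The largest abelian subfield of $\Kt$ is $\Q(\sqrt{-23})$, so Theorem \ref{thm:stable} applies to every $p\ge5$. The field $K$ has no CM subfield, since its degree is odd.

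If $p\ne23$, then $\Kt\cap\Q(\mu_p)=\Q$, and (iii) holds with $g=\iota$. If $p=23$, then $g$ must lie in $(\Z/3)^2$, so it is killed by a nontrivial character $\psi$ of that group. The representation $\rho$ induced from $\psi$ is irreducible, with $\dim\rho^\iota=1$ and $\dim\rho^g=2$. It occurs in the permutation representation because $H=\langle\iota\rangle$. So (iii) fails, and hence so does (i). Finally, every prime $\ell\equiv1\bmod23$ is unramified in $K$.
\end{proof}

\end{document}
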